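\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\kf}{{\mathfrak k}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sJ}{{\mathsf J}}
\newcommand{\sn}{{\mathsf n}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bs}{\backslash}
\newcommand{\ve}{\varepsilon}
\newcommand{\hp}{\widehat\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
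\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}
\title[The trace formula for arbitrary lattices of rank one]
{The Selberg trace formula for non-unitary representations of arbitrary
lattices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any lattice in a semisimple Lie group of split rank one and
$\chi$ any finite-dimensional representation of $\Gamma$. We prove the Selberg
trace formula for the flat Laplacian of $\chi$ on every locally homogeneous
vector bundle. The quotient may be a real, complex, quaternionic or octonionic
hyperbolic orbifold with cusps, and the monodromy in the cusps is arbitrary.
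For non-expanding monodromy the sum over the eigenvalues converges absolutely.
In general it has to be taken in the sense of Abel, and we show that this
cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group of non-compact type which
has finite center and split rank one. Fix an Iwasawa decomposition $G=NAK$ and
let $M$ be the centralizer of $A$ in $K$. Write $A=\{a_u\colon u\in\R\}$ and
$\nf=\nf_1\oplus\nf_2$, where $\Ad(a_u)=e^{ku}$ on $\nf_k$ and $\nf_1\ne0$. Put
$Z=\exp\nf_2$, $p=\dim\nf_1$ and $\rho=p/2+\dim\nf_2$. The metric of $S=G/K$ is
normalized so that $u\mapsto a_uK$ has unit speed, and $K$ has volume one. Let
$\Gamma\subset G$ be a lattice, $X=\Gamma\bs S$, and let
$\chi\colon\Gamma\to\GL(V)$ be a finite-dimensional complex representation. The
flat Laplacian $\Delta^\#_\chi$ is the Laplacian $\widetilde\Delta$ of $S$,
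acting on functions $F\colon S\to V$ with $F(\gamma x)=\chi(\gamma)F(x)$.

By a test function we mean an even $\varphi\in\cS(\R)$ for which
$\hp(t)=\frac1{2\pi}\int\varphi(r)e^{irt}dr$ has compact support. Let
$h_\varphi\in C_c^\infty(G)$ be the kernel of
$\varphi((\widetilde\Delta-\rho^2)^{1/2})$. Thus $h_\varphi(e)$ is the integral
of $\varphi$ against the Plancherel measure. A hyperbolic $\gamma\in\Gamma$ is
conjugate to $ma_{l(\gamma)}$ with $m\in M$ and $l(\gamma)>0$. Put
\[
D(\gamma)=e^{-\rho l(\gamma)}\bigl|\det(\Ad(ma_{l(\gamma)})|_\nf-1)\bigr|,
\qquad l_0(\gamma)=\vol(\Gamma_\gamma\bs G_\gamma),
\]
where the compact factor of the centralizer $G_\gamma$ has volume one. For
torsion free $\Gamma$, $l_0(\gamma)$ is the primitive length. M\"uller
\cite[Theorem 1.1]{Mu} proved that if $\Gamma$ is cocompact and torsion free,
then
\begin{equation}\label{mueller}
\sum_\lambda m(\lambda)\varphi(\lambda^{1/2})
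=\dim V\vol(\Gamma\bs G)h_\varphi(e)
+\sum_{\{\gamma\}\ \mathrm{hyp}}\tr\chi(\gamma)\frac{l_0(\gamma)}{D(\gamma)}
\hp(l(\gamma)).
\end{equation}
Here $\lambda$ runs over the eigenvalues of $\Delta_\chi^\#-\rho^2$ and
$m(\lambda)$ is the algebraic multiplicity.

The cocompact theory has since been extended to orbifolds \cite{Fe}, \cite{Sh}
and to general Lie groups and locally compact groups \cite{DM1}, \cite{De1}.
For non-uniform lattices the trace formula is classical in the unitary setting
(see \cite{War}, \cite{OW}, \cite{Ho}). Much less is available for non-unitary
$\chi$. Most results require \emph{non-expanding cusp monodromy}, which means
that the eigenvalues of $\chi(\gamma)$ have modulus one for all parabolic
$\gamma$. Under this or stronger hypotheses, Eisenstein series and Selberg zeta
functions of Fuchsian groups are studied in \cite{DM2}, \cite{FP2}, \cite{FP1},
and the space of cusp forms is decomposed in \cite{De2}. Fourier expansions for
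arbitrary monodromy on surfaces are given in \cite{FPR}. We refer to \cite{Po}
for a recent survey. These papers do not contain a trace formula.

In this paper we remove both hypotheses on $\Gamma$ from M\"uller's theorem, for
all $G$ of split rank one and with no condition on $\chi$. Expanding monodromy is
not confined to real hyperbolic space. For example, Hirzebruch's complex ball
quotient \cite{Hi} is birational to an abelian surface, and the real characters
of the fundamental group of this surface give expanding twists.

We need some notation. Let $B$ be the union of the cross-sections of the cusps.
On $B\times[0,\infty)$ we have
\[
\Delta^\#_\chi=-\partial_u^2+2\rho\,\partial_u+e^{2u}L_1+e^{4u}L_2,
\]
where $L_k=-\sum Y^2$, the sum being over an orthonormal basis of $\nf_k$. The
operators $L_1$ and $L_2$ commute. On the generalized kernel of $L_2$, the
operator $L_1$ has a discrete set of complex eigenvalues $\mu$. Counting them
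with algebraic multiplicity, put
\[
\zeta_\chi(s)=\sum_{\mu\ne0}\mu^{-s},\qquad -\pi<\arg\mu\le\pi .
\]
This function continues meromorphically and is regular at $s=0$. Let $\cN$ be
the joint generalized kernel of $L_1$ and $L_2$. It has finite dimension
$k_\chi$. For $k\ge1$ let $d_k$ be the rank of
\begin{equation}\label{Dk}
D_k=\prod_{l=0}^{k-1}\Bigl(L_1+2(k-1-2l)L_2^{1/2}\Bigr)\Big|_\cN .
\end{equation}
The product is a polynomial in $L_1$ and $L_2$, and $d_k=0$ for large $k$. On
the Heisenberg group such products occur in Graham's work \cite{Gr}. Put
\[
U(\varphi)=\frac1{2\pi}\int_\R\varphi(r)\frac{\Gamma'}{\Gamma}(1+ir)\,dr
-\frac14\varphi(0)+\hp(0)\log2 .
\]
Call $\gamma\ne e$ \emph{singular} if a positive power of $\gamma$ is conjugate
to an element of $Z$. This includes the elements of finite order. Let
$(\Gamma\bs G)_b$ be obtained by cutting off the cusps at $u=b$, and put
\begin{equation}\label{sing}
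I_{\mathrm{sing}}(\varphi)=\lim_{b\to\infty}\Bigl[\int_{(\Gamma\bs G)_b}
\sum_{\gamma\ \mathrm{sing}}\tr\chi(\gamma)h_\varphi(x^{-1}\gamma x)\,dx
-(\zeta_\chi(0)+k_\chi)\hp(0)\,b\Bigr].
\end{equation}
We shall see that the limit exists. For singular $\gamma$ the eigenvalues of
$\chi(\gamma)$ are roots of unity, so this term is of the same kind as in the
unitary theory. For cocompact $\Gamma$ it is the usual elliptic term; see also
(\ref{neat}).

The eigenvalues of $\Delta_\chi^\#-\rho^2$ and their multiplicities
$m(\lambda)$ are defined in section \ref{spec}. The finitely many Fourier modes
with $\mu\le0$ are subject to a radiation condition, and the rest of an
eigenfunction is square integrable. There is also a scattering matrix. It acts
in $\cN$ and is meromorphic in $s\in\C$, where $\lambda=-s^2$. Let $\phi(s)$ be
its determinant. Our main result in the scalar case is the following.

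\begin{theo}\label{main}
Let $\Gamma\subset G$ be any lattice and $\chi$ any finite-dimensional
representation of $\Gamma$. For every test function $\varphi$ we have
\[
\begin{split}
\lim_{\ve\downarrow0}\sum_\lambda m(\lambda)&e^{-\ve\lambda}
\varphi(\lambda^{1/2})
-\frac1{4\pi}\pv\int_\R\varphi(r)\frac{\phi'}{\phi}(ir)\,dr\\
={}&\dim V\vol(\Gamma\bs G)h_\varphi(e)
+\sum_{\{\gamma\}\ \mathrm{hyp}}\tr\chi(\gamma)\frac{l_0(\gamma)}{D(\gamma)}
\hp(l(\gamma))+I_{\mathrm{sing}}(\varphi)\\
&+\frac12\zeta_\chi'(0)\hp(0)+\zeta_\chi(0)U(\varphi)+\frac{k_\chi}4\varphi(0)
+\sum_{k\ge1}d_k\,\varphi(ik).
\end{split}
\]
The series on the left converges absolutely for each $\ve>0$, and the principal
value is a tempered distribution.
\end{theo}

The last term vanishes for unitary $\chi$. It is caused by Jordan blocks of the
monodromy. The next theorem explains the role of the factor $e^{-\ve\lambda}$.

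\begin{theo}\label{conv}
\emph{(i)} If $\chi$ has non-expanding cusp monodromy, then $\Im\lambda^{1/2}$
is bounded on the set of eigenvalues. Hence Theorem \ref{main} holds with
$\ve=0$ and an absolutely convergent series.

\emph{(ii)} Suppose that $\tr\chi(\gamma)\ge0$ for all $\gamma\in\Gamma$ and
that $\chi$ does not have non-expanding cusp monodromy. Then there is a test
function $\varphi$ such that $\varphi(\lambda^{1/2})$ is unbounded on the set
of eigenvalues.
\end{theo}

By (i), Theorem \ref{main} reduces to (\ref{mueller}) when $\Gamma$ is cocompact
and torsion free. Part (ii) applies to $\chi\otimes\bar\chi$ for every expanding
$\chi$. So the summation can be omitted for all representations of $\Gamma$ if
and only if $\Gamma$ has no expanding representation. We do not know whether the
positivity assumption in (ii) is needed.

Theorem \ref{main} is deduced from Theorem \ref{general}, which is the trace
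formula for the flat Laplacian on an arbitrary locally homogeneous bundle. In
that generality we leave the elliptic and parabolic terms in the form of a limit.

The main difficulty is that, for expanding $\chi$, the kernel
$\sum_\gamma\chi(\gamma)h_\varphi(x^{-1}\gamma y)$ can grow like $\exp(ce^u)$ in
a cusp, so that the usual truncation breaks down. We use this kernel only on a
compact set, where the wave equation method of \cite{BO} and \cite{Mu} applies.
The spectrum is described by an auxiliary operator, which combines the cut-off
Laplacian of \cite{LP}, \cite{CV} with complex scaling \cite{AC} in finitely many
modes. In a cusp we show that the modes with non-trivial central character do
not see the non-unitary part of $\chi$. Each of the other modes is moved into a
real direction by the complexification of $M$ and a complex translation of $u$.

Section \ref{func} contains the functional calculus. In section \ref{cusp} we
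separate variables in a cusp, and in section \ref{spec} we study the spectral
side. The general trace formula is proved in section \ref{trace}, Theorem
\ref{main} in section \ref{scalar}, and Theorem \ref{conv} in section
\ref{convsec}.

\section{Functional calculus}\label{func}

Fix a test function $\varphi$ with $\supp\hp\subset[-T,T]$ and put
\[
\Phi(\lambda)=\varphi(\lambda^{1/2}),\qquad
\Phi_\ve(\lambda)=e^{-\ve\lambda}\Phi(\lambda),\quad 0<\ve\le1 .
\]
These functions are entire and $|\Phi(\lambda)|\le Ce^{T|\lambda|^{1/2}}$.

Let $q_0\ge0$ be a closed densely defined form in a Hilbert space, whose operator
has compact resolvent and a polynomially bounded counting function. Write
$\|f\|_1^2=q_0(f,f)$. We call an operator $H$ \emph{admissible} if it is
associated to a form $q$ with the same domain such that
\begin{equation}\label{adm}
|(q-q_0)(f,f')|\le\tfrac1{10}\|f\|_1\|f'\|_1
+C\bigl(\|f\|_1\|f'\|+\|f\|\|f'\|_1+\|f\|\|f'\|\bigr).
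\end{equation}
Let $\Omega=\{|\lambda|\ge R,\ |\arg\lambda|\ge\pi/4\}$. Since
$\sin(\pi/8)>\frac1{10}+\frac14$, there is an $R$, depending only on $C$, with
\begin{equation}\label{coerc}
\bigl|q(f,f)-\lambda\|f\|^2\bigr|\ge\tfrac14\bigl(\|f\|_1^2+|\lambda|\|f\|^2
\bigr),\qquad\lambda\in\Omega .
\end{equation}
We enlarge $R$ whenever necessary. Let $\cC$ be the positively oriented boundary
of $\{|\lambda|\le2R\}\cup\{|\arg\lambda|\le\pi/3\}$.

The following consequences are standard (see \cite[Chapters VI, IX]{Ka},
\cite[XI.9]{DS}). The spectrum of $H$ is disjoint from $\Omega$. The resolvent
belongs to a Schatten class. Hence the algebraic multiplicities $m_H(\lambda)$
have a polynomially bounded counting function, and by Carleman's inequality the
resolvent is an entire operator function of finite order divided by an entire
scalar function of finite order. The operator
\[
\Phi_\ve(H)=\frac i{2\pi}\int_\cC\Phi_\ve(\lambda)(H-\lambda)^{-1}d\lambda
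\]
is of trace class, with trace $\sum m_H(\lambda)\Phi_\ve(\lambda)$ by Lidskii's
theorem. Finally, $e^{-\ve H}\to1$ strongly as $\ve\to0$, and $\|e^{-\ve H}\|$
is bounded in terms of the constant $C$ in (\ref{adm}).

\begin{lem}\label{wave}
Let $v\in C^2([-T,T],\Dom H)$ satisfy $v''+Hv=0$, $v(0)=f$, $v'(0)=0$. Then
\[
\Phi_\ve(H)f=e^{-\ve H}\int\hp(t)v(t)\,dt .
\]
\end{lem}
\begin{proof}
Let $C_\ve(t)$ and $S_\ve(t)$ be the operators given by the same contour integral
with the functions $e^{-\ve\lambda}\cos(t\lambda^{1/2})$ and
$e^{-\ve\lambda}\lambda^{-1/2}\sin(t\lambda^{1/2})$. The derivative of
$C_\ve(t-s)v(s)+S_\ve(t-s)v'(s)$ with respect to $s$ is zero. Hence
$e^{-\ve H}v(t)=C_\ve(t)f$. Now integrate against $\hp$.
\end{proof}

\begin{lem}\label{negl}
Let $E$ be holomorphic in $\Omega$ with
$E(\lambda)=O(e^{-(T+1)|\lambda|^{1/2}})$. Then $\int_\cC\Phi_\ve E\,d\lambda$
and $\int_\cC\Phi_\ve E'\,d\lambda$ tend to $0$ as $\ve\to0$.
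\end{lem}
\begin{proof}
By Cauchy's estimate, $E'$ obeys the same bound on and outside $\cC$. By
dominated convergence we may put $\ve=0$. Then we close the contour in $\Omega$
by large circular arcs.
\end{proof}

\section{The flat Laplacian in a cusp}\label{cusp}

Let $(\tau,V_\tau)$ be a finite-dimensional unitary representation of $K$. By a
section we mean a function $F\colon G\to V\otimes V_\tau$ with
$F(\gamma xk)=(\chi(\gamma)\otimes\tau(k)^{-1})F(x)$. The Bochner-Laplace
operator $\widetilde\Delta_\tau$ of $S$ acts on sections as the flat Laplacian
$\Delta^\#_{\tau,\chi}$. We put
\[
P=\Delta^\#_{\tau,\chi}-\rho^2 .
\]
From now on $h_\varphi\colon G\to\operatorname{End}V_\tau$ is the kernel of
$\Phi(\widetilde\Delta_\tau-\rho^2)$. It is smooth, and by finite propagation
speed it is supported in the ball of radius $T$. For smooth $F$ on $G$, of any
growth, the integral $\int_Gh_\varphi(x^{-1}y)F(y)dy$ equals
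$\int\hp(t)v(t,x)dt$, where $v$ solves the wave equation of
$\widetilde\Delta_\tau-\rho^2$ with data $(F,0)$.

By \cite{GR}, $X$ is the union of a compact set and finitely many disjoint cusps.
We describe one cusp. All objects attached to it are to be summed over the
cusps. After conjugation, the cusp is the quotient of the horoball
$\{na_uK\colon u\ge0\}$ by its stabilizer $\Gamma_\infty\subset NM$, and the
other elements of $\Gamma$ move this horoball off itself. The group
$\Gamma_\infty\cap N$ is a lattice in $N$ and has finite index in
$\Gamma_\infty$. We write $\gamma=n_\gamma m_\gamma$ and
$\gamma\cdot n=\gamma nm_\gamma^{-1}$. On the compact part of $X$ we put $u=0$.

We use two structural facts (see \cite{CDKR}). First, $[Y,\nf_1]=\nf_2$ for
$0\ne Y\in\nf_1$. Secondly, if $p\ge2$, then $M$ is transitive on the unit
sphere of $\nf_1$.

\begin{lem}\label{struct}
There are a representation $\eta$ of $N$ in $V$, an inner product on $V$ and a
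unitary representation $\chi_0$ of $\Gamma_\infty$ in $V$ with the following
properties.
\begin{enumerate}
\item $\chi(\gamma)=\eta(n_\gamma)\chi_0(\gamma)$ and
$\chi_0(\gamma)\eta(n)\chi_0(\gamma)^{-1}=\eta(m_\gamma nm_\gamma^{-1})$.
\item $d\eta=\beta+\nu$ with commuting representations $\beta,\nu$ of $\nf$,
where $\nu$ is nilpotent, and $\beta$ is Hermitian and zero on $\nf_2$.
\item There is a normal subgroup $\Gamma_0\subset N$ of finite index in
$\Gamma_\infty$ such that $\chi_0(\Gamma_0)$ is abelian and commutes with $\beta$
and $\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
The identity component of the Zariski closure of $\chi(\Gamma_\infty\cap N)$ is
nilpotent. So it is the direct product of a torus and a unipotent group. Let
$\Gamma_0$ be its preimage in $\Gamma_\infty\cap N$. On $\Gamma_0$ we get
$\chi=\chi_e\chi_h\chi_u$, where the factors take values in the compact part of
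the torus, its positive part and the unipotent group. By Malcev's theorem,
$\chi_h$ and $\chi_u$ extend uniquely to homomorphisms $\eta_h$ and $\eta_u$ from
$N$ to the latter two groups. Put $\eta=\eta_h\eta_u$, $\beta=d\eta_h$ and
$\nu=d\eta_u$. By uniqueness,
$\chi(\gamma)\eta(n)\chi(\gamma)^{-1}=\eta(\gamma n\gamma^{-1})$. Since
$n_{\gamma\delta}=\gamma n_\delta\gamma^{-1}n_\gamma$, it follows that
$\chi_0(\gamma)=\eta(n_\gamma)^{-1}\chi(\gamma)$ is a representation satisfying
(1). It equals $\chi_e$ on $\Gamma_0$, so its image is relatively compact. It
permutes the joint eigenspaces of $\beta$. Take an inner product for which these
are orthogonal and average it.
\end{proof}

The group $\Gamma_Z=[\Gamma_0,\Gamma_0]$ is a lattice in $Z$ on which $\chi$ is
unipotent. This proves the assertion about singular elements made after
(\ref{sing}).

Let $V^k=\{v\colon\nu(\nf)^kv=0\}$ and let $W$ be the operator which equals $2k$
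on $V^k\ominus V^{k-1}$. It commutes with $\chi_0$ and $\beta$. In the cusp we
write a section as
\[
F(na_u)=e^{\rho u}\eta(n)e^{-uW}f(n,u).
\]
Then $f(\cdot,u)$ lies in the Hilbert space $\cH$ of locally square integrable
functions on $N$ with
$f(\gamma\cdot n)=(\chi_0(\gamma)\otimes\tau(m_\gamma))f(n)$. We fix a fiber
metric over $X$ for which the norm in the cusp is $\int\|f(\cdot,u)\|^2du$.

Let $Y$ run over orthonormal bases of $\nf_1$ and $\nf_2$, regarded as left
invariant vector fields on $N$, and let $Y_\kf$ be the $\kf$-component of $Y$. The
fields $\partial_u$ and $e^{ku}Y$, $Y\in\nf_k$, form an orthonormal frame of $S$.
The corresponding covariant derivatives are $\partial_u$ and
$e^{ku}Y+\tau(Y_\kf)$. Therefore $P$ acts on $f$ by
\begin{equation}\label{P}
P=-(\partial_u-W)^2-\sum_{k=1,2}\ \sum_{Y\in\nf_k}
\bigl(e^{ku}(Y+\beta(Y))+\tau(Y_\kf)+\nu_Y(u)\bigr)^2 .
\end{equation}
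Here $\nu_Y(u)=e^{ku}e^{uW}\nu(Y)e^{-uW}$ is a polynomial in $e^{-u}$, by the
choice of $W$. Thus the form of $P$ on $X$ is
\begin{equation}\label{form}
q(F,F')=\langle(\nabla+\omega)F,(\nabla-\omega^*)F'\rangle
-\rho^2\langle F,F'\rangle ,
\end{equation}
where $\nabla$ is a metric connection, equal to that of $\chi_0\otimes\tau$ in
the cusp, and $\omega=e^u\beta+O(1)$.

Next we decompose $\cH$. Let $\cH_*$ be the orthogonal complement of the
$Z$-invariant functions. For $\psi=\xi-i\xi'$ with $\xi,\xi'\in\nf_1^*$ put
\[
V_\psi=\{v\in V\colon\chi_0(\gamma)v=e^{i\xi(\log\gamma)}v\ \
(\gamma\in\Gamma_0),\ \ \beta(Y)v=\xi'(Y)v\ \ (Y\in\nf_1)\}.
\]
On the functions $e^{i\xi(\log n)}v$ with $v\in V_\psi\otimes V_\tau$, the
operator $Y+\beta(Y)$ acts by $i\psi(Y)$. The group $\Gamma_\infty$ permutes the
$\psi$ with $V_\psi\ne0$. Let $\psi_j$ be representatives of the orbits and
$\Gamma_{\psi_j}$ their stabilizers. Fourier expansion gives an orthogonal
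decomposition
\[
\cH=\cH_*\oplus\bigoplus_j\cH_j,\qquad
\cH_j\cong(V_{\psi_j}\otimes V_\tau)^{\Gamma_{\psi_j}},
\]
where $\gamma$ acts by
$e^{-i\Re\psi_j(\log n_\gamma)}\chi_0(\gamma)\otimes\tau(m_\gamma)$. The
decomposition is preserved by (\ref{P}). Using the bilinear extension of the
inner product, put
\[
\mu_j=\psi_j\cdot\psi_j,\qquad w_j=\mu_j^{1/2}=|w_j|e^{i\theta_j},\quad
-\pi/2<\theta_j\le\pi/2,\qquad\cN=\bigoplus_{\mu_j=0}\cH_j .
\]
The $\Re\psi_j$ lie in finitely many translates of a lattice, and
$|\Im w_j|\le|\Im\psi_j|$. Let $\beta_0=\max_j|\Im\psi_j|$. The restriction of
$P$ to $\cH_j$ is an ordinary differential operator
\begin{equation}\label{Pj}
P_j=-(\partial_u-W)^2+\mu_je^{2u}+O(e^u),
\end{equation}
whose coefficients are Laurent polynomials in $e^u$. Put
\[
\Lambda=-\sum_Y\tau(Y_\kf)^2,\qquad
B(\psi)=-2i\sum_{Y\in\nf_1}\psi(Y)\tau(Y_\kf).
\]
The operator $\Lambda\ge0$ commutes with $\tau(M)$, and $B$ is $M$-equivariant.

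\begin{lem}\label{triang}
Each $\cH_j$ has a filtration, invariant under $W$, $\Lambda$ and $P_j$, such that
the associated graded operator is isomorphic to
\[
-(\partial_u-W)^2+w_j^2e^{2u}+w_je^uB(\xi_j)+\Lambda
\]
on $\cH_j$. Here $\xi_j\in\nf_1^*$ is a real unit vector fixed by
$\Gamma_{\psi_j}$, or $\xi_j=0$ if $\psi_j=0$.
\end{lem}
\begin{proof}
The filtration $(V^k)$ removes the $\nu_Y$ and leaves
$-(\partial_u-W)^2+\mu_je^{2u}+e^uB(\psi_j)+\Lambda$. Let $M_j$ be the finite
image of $\Gamma_{\psi_j}$ in $M$ and $E\subset\nf_1^*$ its fixed space. Then
$\psi_j\in E_\C$. If $\dim E\le1$, then $\psi_j=w_j\xi_j$ and we are done.

Let $\dim E\ge2$ and let $M'$ be the identity component of the centralizer of
$M_j$ in $M$. For $0\ne\xi\in E$ we have $\mf\xi=\xi^\perp$. Averaging over $M_j$
gives $\mf'\xi=\xi^\perp\cap E$. So $M'$ is transitive on the unit sphere of $E$,
and its invariant polynomials are generated by $\psi\cdot\psi$. The quadric
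$\psi\cdot\psi=\mu_j$ in $E_\C$ therefore contains exactly one closed
$M'_\C$-orbit. Orbits of real vectors are closed \cite{Bi}, so this is the orbit
of $w_j\xi_j$, for any unit vector $\xi_j\in E$. By the Hilbert--Mumford criterion
in the form \cite[Theorem 4.2]{Bi}, some one-parameter subgroup of $M'_\C$
contracts $\psi_j$ to a point $\psi'$ of this orbit. The group $M'_\C$ acts on
$\cH_j$ through $\tau$ and commutes with $W$ and $\Lambda$. With respect to the
weights of the one-parameter subgroup, $B(\psi_j)$ is triangular with diagonal
part $B(\psi')$. The latter is conjugate under $M'_\C$ to $w_jB(\xi_j)$.
\end{proof}

For $w\in\C$ consider on $\R$ the $\cH_j$-valued operator
\begin{equation}\label{Q}
Q_j(w)=-\partial_u^2+w^2e^{2u}+we^uB(\xi_j)+\Lambda .
\end{equation}
It describes the action of $\widetilde\Delta_\tau-\rho^2$ on the functions
$e^{\rho u}e^{iw\xi_j(\log n)}f(u)$. So its wave equation has finite propagation
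speed, and integration of the solution against $\hp$ is the operator $K_j(w)$
with kernel
\begin{equation}\label{Kj}
e^{-\rho(u+u')}\int_Nh_\varphi(a_{-u}na_{u'})e^{iw\xi_j(\log n)}dn .
\end{equation}
The trace of this kernel at $u=u'$ is $\kappa_j(e^uw)$, where
\[
\kappa_j(w)=\tr\Bigl(\int_Nh_\varphi(n)e^{iw\xi_j(\log n)}dn\,\Big|\,\cH_j\Bigr).
\]
If $\mu_j\ne0$, then $\kappa_j$ is entire and rapidly decreasing in horizontal
strips, uniformly in $j$. In this case we put
\[
\Psi_j(w)=\int_w^{+\infty}\kappa_j(x)\frac{dx}x,\qquad
w\in\C\setminus(-\infty,0],
\]
with a path in the slit plane which ends along the positive axis.

\section{The spectrum and the scattering matrix}\label{spec}

We first specify the behavior of eigenfunctions at infinity. Let $\mu_j\ne0$.
Solutions of $(P_j-\lambda)^kf=0$ are entire in $u$. In the variable $x=w_je^u$,
(\ref{Pj}) gives a system $f''=(1+O(1/x))f+O(1/x)f'$ with rational coefficients.
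By the asymptotic theory of irregular singular points \cite[\S12]{Was}, a
half-dimensional space of solutions is $O(|x|^Ce^{-\Re x})$ in closed subsectors
of $|\arg x|<\pi/2$. All other solutions grow exponentially on each ray of this
sector. We call the former solutions \emph{recessive}. They are the solutions
which are square integrable as $u\to+\infty$ along $\Im u=-\theta_j$. Unless
$\mu_j<0$, they are also those which are square integrable on $[0,\infty)$.

A section with $(P-\lambda)^kF=0$ is called \emph{recessive} if its components
with $\mu_j<0$ are recessive, and if its part orthogonal to all $\cH_j$ with
$\mu_j\le0$ is square integrable together with its derivative with respect to
$\nabla$.

It remains to consider the component $f_\cN$ in $\cN$. Put $y=e^{-uW}f_\cN$. By
(\ref{P}) and Lemma \ref{triang}, the eigenvalue equation for $y$ is
\begin{equation}\label{null}
-y''+\Lambda y+\sum_{l=1}^4e^{lu}N_ly=\lambda y,
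\end{equation}
where the constant matrices $N_l$ strictly lower a $\Lambda$-invariant
filtration. The eigenvalues $\sigma$ of $\Lambda|_\cN$ are called thresholds. Let
$\sigma_0$ be the smallest one, and $\sigma_0=\infty$ if $\cN=0$. For
$\lambda\notin[\sigma_0,\infty)$ let $s_\sigma=(\sigma-\lambda)^{1/2}$ with
$\Re s_\sigma>0$. If $\Lambda v_0=\sigma v_0$, the recursion
\[
(k^2-2ks_\sigma+\sigma-\Lambda)v_k=\sum_lN_lv_{k-l},\qquad k\ge1,
\]
terminates and gives a solution $e^{-s_\sigma u}\sum_{k\ge0}e^{ku}v_k$ of
(\ref{null}). Together these form a matrix solution
\[
\sK(u,\lambda)=\mathsf L(u,\lambda)\,e^{-u(\Lambda-\lambda)^{1/2}},
\]
where $\mathsf L$ is unipotent triangular and rational in the $s_\sigma$. It has
finitely many poles. Let $\sK_\pm$ be its boundary values at $\lambda\pm i0$.

We use the following convention at a point $\lambda_0\in\C$. The local parameter
is $t=\lambda-\lambda_0$, except at a threshold, where it is
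$t=(\lambda-\lambda_0)^{1/2}$. Orders and multiplicities are computed with respect
to $t$ and are divided by $2$ at a threshold. On $[\sigma_0,\infty)$ we take the
mean of the two values obtained by continuing $\sK$ from above and from below.

With this convention, the \emph{multiplicity} $m(\lambda_0)$ is the dimension of
the space of finite sums $F(t)=\sum_{k\ge1}F_kt^{-k}$ such that
\begin{itemize}
\item $(P-\lambda)F(t)$ has no pole at $t=0$, and the $F_k$ are recessive;
\item in the cusps, $y(t)$ is the principal part of $\sK(u,\lambda)v(t)$ for some
meromorphic germ $v$.
\end{itemize}
The points with $m(\lambda_0)>0$ are the \emph{eigenvalues}. Away from thresholds
we have $F_{k+1}=(P-\lambda_0)F_k$, so that $F(t)$ is determined by the root
vector $F_1$. In particular, if $\cN=0$, then $m(\lambda_0)$ is the dimension of
the recessive root space.

The span of the columns of $\sK$ extends holomorphically over the poles, as a map
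to a Grassmannian. So locally $\sK=\sK_1\mathsf M$, where the columns of $\sK_1$
are holomorphic in $t$ and linearly independent solutions at $t=0$, and
$\mathsf M(t)$ is a meromorphic matrix. Put
\[
d(\lambda_0)=-\ord_{\lambda_0}\det\mathsf M .
\]
This function has finite support and depends only on $\tau$ and
$\chi|_{\Gamma_\infty}$.

For $\lambda>\sigma_0$ let $\cN_\lambda\subset\cN$ be the sum of the eigenspaces of
$\Lambda$ with $\sigma<\lambda$. We shall see that, outside a discrete set of
$\lambda$, there is for each $v\in\cN_\lambda$ a unique recessive solution of
$PF=\lambda F$ with $y=\sK_-v+\sK_+v'$ for some $v'\in\cN$. The \emph{scattering
matrix} $\bS(\lambda)$ maps $v$ to the projection of $v'$ on $\cN_\lambda$.

To study these objects we introduce two operators. Fix $b\ge10T+50$ and put
$a=2b$. A \emph{profile} is a smooth non-decreasing function $\vartheta$ on
$[0,\infty)$ which is $0$ on $[0,a+1]$, is $1$ for large $u$, and satisfies
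$\vartheta'\le1/100$ and $|\vartheta''|\le1$. Fix a profile. Let $\cB$ be the
finite set of $j$ with $|\Re\psi_j|\le100\beta_0$. It contains all $j$ with
$\mu_j\le0$. Let $H$ be obtained from $P$ by two modifications.
\begin{itemize}
\item The $\cN$-component is restricted to $u\le a$, with Dirichlet condition at
$a$.
\item For $j\in\cB$ with $\mu_j\ne0$, the operator $P_j$ is replaced by its
restriction to the contour $z(u)=u-i\theta_j\vartheta(u)$.
\end{itemize}
Let $H'$ be the same operator on the cusps $u\ge0$ alone, with Dirichlet
condition at $u=0$. It is the orthogonal sum of operators $H'_*$, $H'_\cN$ and
$H'_j$, $\mu_j\ne0$.

\begin{lem}
The operators $H$ and $H'$ are admissible.
\end{lem}
\begin{proof}
Let $q_0(F,F)$ be $\|\nabla F\|^2$, except that for the components on a bent
contour and for $u>a$ the integrand is $|f_j'|^2+|\mu_j|e^{2u}|f_j|^2$. Over $u>a$
the form $q_0+C$ dominates a multiple of
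$\int(\|\partial_uf\|^2+e^{2u}\|f\|^2_{H^1(B)})du$. By Neumann bracketing, the
operator of $q_0$ has compact resolvent and a polynomially bounded counting
function.

On $u\le a$ the form $\omega$ in (\ref{form}) is bounded. On $\cH_*$ the central
frequencies are bounded away from zero, so that
\begin{equation}\label{central}
\|e^{2u}f\|\le C(\|\nabla f\|+\|f\|).
\end{equation}
Hence $\|e^u\beta f\|\le\frac1{100}\|\nabla f\|+C\|f\|$ on $\cH_*$. The same bound
holds on the $\cH_j$ with $j\notin\cB$, by the definition of $\cB$. On a bent
contour we have $|z'(u)^{-2}-1|<1/10$, and $\mu_je^{2z(u)}=|\mu_j|e^{2u}$ for large
$u$. Together with (\ref{Pj}) this proves (\ref{adm}).
\end{proof}

For $v\in\cN$ let $Ev$ be the section with $y=\alpha_a(u)v$ and no other component,
where $\alpha_a$ is smooth, supported in $(b,a]$ and equal to $1$ near $a$. Then
\[
F=Ev-(H-\lambda)^{-1}(P-\lambda)Ev
\]
solves the eigenvalue equation with $y(a)=v$. Put $\sn(\lambda)v=y'(a)$. By section
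\ref{func}, the matrix $\sn$ is meromorphic of finite order. Define the Jost
function by
\[
\sJ(\lambda)=\det\bigl(\sn(\lambda)\sK(a,\lambda)-\partial_u\sK(a,\lambda)\bigr).
\]
Define $\sn^0$ and $\sJ^0$ in the same way from $H'$. The matrix $\sn^0$ is
triangular with diagonal entries $s_\sigma\coth(as_\sigma)$. Therefore
\begin{equation}\label{J0}
\sJ^0(\lambda)=\prod_\sigma\frac{s_\sigma}{\sinh(as_\sigma)},
\end{equation}
where thresholds are counted with multiplicity. This function has no zeros, and its
poles are the eigenvalues of $H'_\cN$. We write $1_{>b}$ and $1_{<b}$ for the
characteristic functions of $u>b$ and $u<b$.

\begin{lem}\label{local}
In $\Omega$, the function $\log(\sJ/\sJ^0)$ and the trace norm of
\[
1_{>b}\bigl((H-\lambda)^{-1}-(H'-\lambda)^{-1}\bigr)1_{>b}
\]
are $O(e^{-(T+1)|\lambda|^{1/2}})$.
\end{lem}
\begin{proof}
We use the argument of Combes and Thomas \cite{CT}. Let
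$r=|\lambda|^{1/2}/10$. Conjugation by $e^{r\min(u,b)}$ changes the quadratic form
of $H'$ by at most $2r\|f\|_1\|f\|+(r^2+Cr)\|f\|^2$. So (\ref{coerc}) persists with
$1/8$ in place of $1/4$. It follows that
\[
\|1_{<2}(H'-\lambda)^{-1}1_{>b}\|\le Ce^{-(b-2)r}.
\]
Let $\alpha(u)$ be smooth, $0$ for $u<1/2$ and $1$ for $u>1$. Then
\[
\bigl((H-\lambda)^{-1}-\alpha(H'-\lambda)^{-1}\bigr)1_{>b}
=-(H-\lambda)^{-1}[P,\alpha](H'-\lambda)^{-1}1_{>b}.
\]
The range of $(H'-\lambda)^{-1}1_{>b}$ consists of solutions of the homogeneous
equation on $0<u<2$. By interior elliptic estimates, all their Sobolev norms on
$\supp\alpha'$ obey the above bound up to a power of $|\lambda|$. Hence the right
hand side has trace norm $O(e^{-(T+4)|\lambda|^{1/2}})$.

Apply this to $(P-\lambda)Ev$ and use (\ref{null}) on $(b,a)$. We get
$\sn-\sn^0=O(e^{-(T+3)|\lambda|^{1/2}})$, and in the same way
$\sn^0=O(|\lambda|^C)$. The matrix $\sn^0-(\partial_u\sK)\sK^{-1}$ at $u=a$ is
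triangular and polynomially bounded, with diagonal entries
$s_\sigma(1+\coth as_\sigma)$. So its inverse is polynomially bounded. This gives
the estimate for $\sJ/\sJ^0$.
\end{proof}

\begin{prop}\label{specside}
The eigenvalues of $P$ have a polynomially bounded counting function, and none of
them lies in $\Omega$. The distribution $\pv\,d\log\det\bS$ on $[\sigma_0,\infty)$
is tempered, and
\begin{equation}\label{spec1}
\begin{split}
\sum_\lambda\bigl(m(\lambda)-d(\lambda)\bigr)\Phi_\ve(\lambda)
&+\frac1{2\pi i}\pv\int_{\sigma_0}^\infty\Phi_\ve\,d\log\det\bS\\
&=\Tr\Phi_\ve(H)+\frac1{2\pi i}\int_\cC\Phi_\ve\,d\log\sJ .
\end{split}
\end{equation}
\end{prop}
\begin{proof}
Near $\lambda_0$ consider, on $(\Dom H\oplus E\cN)\oplus\cN$, the holomorphic
Fredholm family
\[
(F,v)\mapsto\bigl((P-\lambda)F,\ y(a)-\sK_1(a)v,\ y'(a)-\partial_u\sK_1(a)v\bigr),
\]
where $P$ acts along the contours. Its multiplicity in the sense of Gohberg and
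Sigal \cite{GS} is the dimension of the space of principal parts which it maps to
holomorphic germs. Continuing the components $j\in\cB$ by their differential
equations identifies this space with the one which defines $m(\lambda_0)$. On the
other hand, elimination of $F$ reduces the family, by unipotent triangular factors,
to the direct sum of $H-\lambda$, the identity, and
$\sn\sK_1(a)-\partial_u\sK_1(a)$. The logarithmic residue is additive for finitely
meromorphic Fredholm families \cite{GS}. Hence
\begin{equation}\label{mult}
m(\lambda_0)-d(\lambda_0)=m_H(\lambda_0)+\ord_{\lambda_0}\sJ .
\end{equation}
By Lemma \ref{local}, $\sJ$ has no zeros or poles in $\Omega$.

Let $A_\pm=\sn\sK_\pm(a)-\partial_u\sK_\pm(a)$ and $\sJ_\pm=\det A_\pm$. If
$\lambda$ is not an eigenvalue of $H$, the recessive solutions correspond to the
Cauchy data with $y'(a)=\sn y(a)$. So $\bS$ is well defined outside a discrete set,
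and $v'=-A_+^{-1}A_-v$. Since $A_+=A_-$ on $\cN\ominus\cN_\lambda$, we get
\begin{equation}\label{detS}
\det\bS=\pm\sJ_-/\sJ_+ .
\end{equation}

For large $|s|$, each $s_\sigma$ is a holomorphic function of
$s=(-\lambda)^{1/2}$. So $\sJ$ is a meromorphic function of $s$ of finite order
outside a disc. By Hadamard factorization, for large $|s_0|$ and $|s-s_0|\le1$,
\[
\partial_s\log\sJ=\sum_{|s_k-s_0|\le2}\frac{\pm1}{s-s_k}+O(|s_0|^C),
\]
where the sum runs over the zeros and poles and has $O(|s_0|^C)$ terms. With
(\ref{mult}) this bounds the counting function. The distributions
$\pv(r-z)^{-1}$, $z\in\C$, are uniformly bounded on $C^1$-functions supported in a
unit interval. So $\pv\,d\log\det\bS$ is tempered. Furthermore, $\sJ'/\sJ$ is
polynomially bounded on a sequence of circles whose radii tend to infinity.

We may therefore contract $\cC$ to the two sides of $[\sigma_0,\infty)$, with small
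semicircles around zeros, poles and thresholds. The residues and the semicircles
contribute $\sum\ord_\lambda\sJ\cdot\Phi_\ve(\lambda)$. The two sides contribute the
principal value of $\frac1{2\pi i}\int\Phi_\ve\,d\log(\sJ_-/\sJ_+)$. Now
(\ref{spec1}) follows from (\ref{mult}), (\ref{detS}) and Lidskii's theorem.
\end{proof}

\section{The trace formula}\label{trace}

We let $\ve\to0$ in (\ref{spec1}). By Lemmas \ref{negl} and \ref{local} and by
(\ref{J0}), its right hand side equals
\begin{equation}\label{four}
\begin{split}
\Tr\bigl(\Phi_\ve(H)1_{<b}\bigr)&-\Tr\bigl(\Phi_\ve(H'_\cN)1_{<b}\bigr)
+\Tr\bigl(\Phi_\ve(H'_*)1_{>b}\bigr)\\
&+\sum_{\mu_j\ne0}\Tr\bigl(\Phi_\ve(H'_j)1_{>b}\bigr)+o(1).
\end{split}
\end{equation}

Let $K_\varphi$ be the operator with kernel
$\sum_\gamma\chi(\gamma)\otimes h_\varphi(x^{-1}\gamma y)$. A wave with data
supported in $u<b+1$ stays in $u<a$ for $|t|\le T$, and there $H=P$. So Lemma
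\ref{wave} gives $\Phi_\ve(H)1_{<b}=e^{-\ve H}K_\varphi1_{<b}$. The operator
$K_\varphi1_{<b}$ is of trace class. Hence
\begin{equation}\label{inner}
\lim_{\ve\to0}\Tr\bigl(\Phi_\ve(H)1_{<b}\bigr)=\int_{(\Gamma\bs G)_b}
\sum_{\gamma\in\Gamma}\tr\chi(\gamma)\tr h_\varphi(x^{-1}\gamma x)\,dx .
\end{equation}

In the second term we may, by triangularity, replace $H'_\cN$ by
$-\partial_u^2+\Lambda$ on $[0,a]$. The method of images gives
\begin{equation}\label{images}
\lim_{\ve\to0}\Tr\bigl(\Phi_\ve(H'_\cN)1_{<b}\bigr)
=b\,\kappa_\cN-\tfrac14\tr\Phi(\Lambda|_\cN),\qquad
\kappa_\cN=\frac1{2\pi}\int_\R\tr\Phi(r^2+\Lambda|_\cN)\,dr .
\end{equation}

Let $H^0_*$ be the self-adjoint operator obtained from $H_*'$ by putting
$W=\beta=\nu=0$. It does not depend on $b$, and $\Phi(H^0_*)$ is of trace class.

\begin{lem}\label{nonab}
We have $\Tr(\Phi_\ve(H'_*)1_{>b})=\Tr(\Phi_\ve(H^0_*)1_{>b})$.
\end{lem}
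\begin{proof}
By triangularity we may drop the $\nu_Y$. Replace $(W,\beta)$ by $(zW,z\beta)$ with
$z\in\C$. By (\ref{central}) the resulting operators are admissible, locally
uniformly in $z$. So the trace is an entire function of $z$, and it suffices to show
that it is constant for $z=it$, $t\in\R$.

The term $itW$ is removed by conjugation with $e^{ituW}$. To remove $it\beta$,
decompose the $\Gamma_0$-equivariant functions on $N$ according to the central
frequency $\ell\in\nf_2^*\setminus\{0\}$ and the eigenvalue $\xi'$ of $\beta$. The
form $\ell([\cdot,\cdot])$ on $\nf_1$ is non-degenerate. So there is a unique
$X_{\ell,\xi'}\in\nf_1$ with $\ell([X_{\ell,\xi'},Y])=\xi'(Y)$ for all $Y\in\nf_1$. On
the $(\ell,\xi')$-component, right translation by $\exp(tX_{\ell,\xi'})$ conjugates
$Y$ into $Y+t[X_{\ell,\xi'},Y]=Y+it\beta(Y)$. The direct sum of these translations is
unitary. It commutes with $\Gamma_\infty/\Gamma_0$, because
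$(\ell,\xi')\mapsto X_{\ell,\xi'}$ is $M$-equivariant. So it acts on $\cH_*$. Both
conjugations commute with $1_{>b}$ and with the $\tau(Y_\kf)$.
\end{proof}

\begin{lem}\label{abel}
Let $\mu_j\ne0$. Then $\Tr(\Phi_\ve(H'_j)1_{>b})\to\Psi_j(e^bw_j)$ as $\ve\to0$. For
every $n$ the trace is $O(|w_j|^{-n})$, uniformly in $\ve$ and $j$.
\end{lem}
\begin{proof}
We may pass to the graded operator of Lemma \ref{triang}. The trace is the difference
of the full trace and the trace over $[0,b]$. So it is determined by the
multiplicities of the eigenvalues and by the trace of the Green kernel on the diagonal
over $[0,b]$. These depend only on the recessive solutions. They do not change if we
conjugate by $e^{uW}$ or, for $j\notin\cB$, if we bend the contour. Thus we may replace
$H'_j$ by the restriction $Q_\vartheta$ of $Q_j(w_j)$ to the contour
$z(u)=u-i\theta_j\vartheta(u)$.

Since $\theta_j|w_j|$ is bounded, we have
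$w_j^2e^{2z(u)}-|w_j|^2e^{2u}=O(|w_j|e^u)$. So the $Q_\vartheta$ satisfy (\ref{adm})
with one constant $C$, for all $j$ and all profiles which equal $1$ beyond a fixed
point.

For $\lambda\in\cC$ let $G_\lambda(z,z')$ be the Green kernel of $Q_\vartheta$ with
respect to $dz'$, for $z$ preceding $z'$. It is obtained by variation of constants
from the solutions vanishing at $0$ and the recessive solutions. Hence it is entire in
$(z,z')$ and independent of $\vartheta$. Its $L^2$-norm on $[0,1]\times[2,3]$ is
bounded in $\lambda$, and it solves the differential equation in $z$ and the transposed
equation in $z'$. By Gronwall's inequality it is $O(e^{C|\lambda|^{1/2}})$ on compact
sets, for fixed $j$. Therefore
\[
k_\ve(z)=\frac i{2\pi}\int_\cC\Phi_\ve(\lambda)\tr G_\lambda(z,z)\,d\lambda
\]
is entire. For every profile and every bounded compactly supported function $\alpha$,
\[
\Tr(\Phi_\ve(Q_\vartheta)\alpha)=\int k_\ve(z(u))z'(u)\alpha(u)\,du .
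\]
In particular, the trace in question is the integral of $k_\ve$ from $b$ to
$+\infty-i\theta_j$.

Let $b'=a+T+200$. For $x\in[b',b'+1]$ deform the path into the polygon with vertices
$b$, $x$, $x-i\theta_j$, $+\infty-i\theta_j$, and average over $x$. The result is
\begin{equation}\label{polygon}
\int k_\ve(u)\alpha_0(u)\,du
-i\theta_j\int_0^1\!\!\int_{b'}^{b'+1}k_\ve(u-i\theta_jc)\,du\,dc
+\int k_\ve(u-i\theta_j)\alpha_1(u)\,du,
\end{equation}
where $0\le\alpha_0,\alpha_1\le1$ are supported in $[b,b'+1]$ and $[b',\infty)$,
respectively. For $0\le c\le1$ choose a profile $\vartheta_c$ which equals $c$ on
$[b'-T-1,b'+T+2]$ and equals $1$ beyond $2b'$. Cutting the ranges of $u$ into unit
intervals, we express (\ref{polygon}) through traces
$\Tr(\Phi_\ve(Q_{\vartheta_c})\alpha)$. Here $|\alpha|\le1$,
$\supp\alpha\subset[x,x+1]$, and $\vartheta_c=c$ within distance $T+1$ of
$\supp\alpha$. On this neighborhood $Q_{\vartheta_c}=Q_j(w')$ with
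$w'=w_je^{-i\theta_jc}$. By Lemma \ref{wave},
\[
\Tr(\Phi_\ve(Q_{\vartheta_c})\alpha)
=\Tr\bigl(e^{-\ve Q_{\vartheta_c}}K_j(w')\alpha\bigr)
\longrightarrow\int\kappa_j(e^uw')\alpha(u)\,du .
\]
In all cases $\Im(e^xw')$ is bounded, since either $x\le b'+1$ or $w'$ is real. By
(\ref{Kj}) and the Paley--Wiener theorem, the trace norm of $K_j(w')\alpha$ is
$O((e^x|w_j|)^{-n})$. The operators $e^{-\ve Q_{\vartheta_c}}$ are uniformly bounded.
This proves the estimate. By dominated convergence, the limit of (\ref{polygon}) is
the same expression with $\kappa_j(e^zw_j)$ in place of $k_\ve(z)$, and this is
$\Psi_j(e^bw_j)$.
\end{proof}

Combining (\ref{spec1}), (\ref{four}), (\ref{inner}), (\ref{images}) and the two
lemmas, we obtain for every $b\ge10T+50$
\begin{equation}\label{exact}
\begin{split}
\lim_{\ve\downarrow0}&\sum_\lambda\bigl(m(\lambda)-d(\lambda)\bigr)\Phi_\ve(\lambda)
+\frac1{2\pi i}\pv\int_{\sigma_0}^\infty\Phi\,d\log\det\bS\\
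={}&\int_{(\Gamma\bs G)_b}\sum_{\gamma\in\Gamma}\tr\chi(\gamma)
\tr h_\varphi(x^{-1}\gamma x)\,dx+\sum_{\mu_j\ne0}\Psi_j(e^bw_j)-b\,\kappa_\cN\\
&+\tfrac14\tr\Phi(\Lambda|_\cN)+\Tr\bigl(\Phi(H^0_*)1_{>b}\bigr).
\end{split}
\end{equation}
The last term tends to zero as $b\to\infty$. At height $u>T$ in a cusp only the
elements of $\Gamma_\infty$ contribute to the integrand. So the truncation does not
affect the hyperbolic elements, and these can be grouped into finitely many conjugacy
classes. Let $I_b(\varphi)$ be the part of the integral which comes from the
non-hyperbolic elements $\gamma\ne e$. We have proved the following theorem.

\begin{theo}\label{general}
Let $\Gamma\subset G$ be any lattice, $\chi$ any finite-dimensional representation of
$\Gamma$, and $\tau$ any finite-dimensional unitary representation of $K$. For every
test function $\varphi$ we have
\[
\begin{split}
\lim_{\ve\downarrow0}&\sum_\lambda m(\lambda)e^{-\ve\lambda}\varphi(\lambda^{1/2})
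+\frac1{2\pi i}\pv\int_{\sigma_0}^\infty\varphi(\lambda^{1/2})\,
d\log\det\bS(\lambda)\\
={}&\dim V\vol(\Gamma\bs G)\tr h_\varphi(e)
+\sum_{\{\gamma\}\ \mathrm{hyp}}\tr\chi(\gamma)\vol(\Gamma_\gamma\bs G_\gamma)
\int_{G_\gamma\bs G}\tr h_\varphi(x^{-1}\gamma x)\,dx\\
&+\lim_{b\to\infty}\Bigl[I_b(\varphi)+\sum_{\mu_j\ne0}\Psi_j(e^bw_j)
-b\,\kappa_\cN\Bigr]
+\frac14\tr\varphi\bigl(\Lambda^{1/2}|_\cN\bigr)
+\sum_\lambda d(\lambda)\varphi(\lambda^{1/2}).
\end{split}
\]
In particular, both limits exist.
\end{theo}

\section{The scalar case}\label{scalar}

Let $\tau=1$. Then $\Lambda=0$ and $B(\psi)=0$. The operator $L_2$ is injective on
$\cH_*$ and nilpotent on the $\cH_j$. So the numbers $\mu$ of the introduction are the
$\mu_j$, counted $\dim\cH_j$ times, and the two definitions of $\cN$ agree. We have
$\kappa_\cN=k_\chi\hp(0)$. The hyperbolic orbital integral equals
$\hp(l(\gamma))/D(\gamma)$ (see \cite{Wal}).

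The functions $\sK$ and $\sJ$ are now meromorphic in $s=(-\lambda)^{1/2}\in\C$. The
recessive solutions have $y=\sK(u,-s)v+\sK(u,s)\mathbf C(s)v$ with a meromorphic matrix
$\mathbf C$. By definition $\phi=\det\mathbf C$, so that $\phi(s)=\pm\sJ(-s)/\sJ(s)$.
Since $\bS(r^2)=\mathbf C(-ir)$ for $r>0$ and $\phi'/\phi$ is even, the integral in
Theorem \ref{general} becomes the one in Theorem \ref{main}.

\begin{lem}\label{dk}
We have $d(-k^2)=d_k$ for $k\ge1$, and $d(\lambda)=0$ for all other $\lambda$.
\end{lem}
\begin{proof}
Equation (\ref{null}) reads $y''=(s^2+e^{2u}L_1+e^{4u}L_2)y$. Therefore
\[
\sK(u,s)=e^{-su}e^{-x/2}\,{}_1F_1\Bigl(\frac{1-s}2+\frac{L_1}{4L_2^{1/2}};\,1-s;\,x
\Bigr),\qquad x=L_2^{1/2}e^{2u}.
\]
The right hand side is to be read as a power series in the commuting nilpotent
operators $L_1,L_2$. Its only possible poles are simple poles at $s=k\ge1$, with
residue a non-zero multiple of $\sK(u,-k)D_k$. Let $\Pi$ be a projection onto
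$\ker D_k$. Then $\sK_1=\sK\cdot(\Pi+(s-k)(1-\Pi))$ is holomorphic at $s=k$. There it
maps $v\in\ker D_k$ to a solution with lowest term $e^{-ku}v$, and $v\in\ker\Pi$ to a
solution whose lowest term is a non-zero multiple of $e^{ku}D_kv$. So its columns are
independent, and $d(-k^2)$ is the rank of $1-\Pi$.
\end{proof}

For $\mu_j\ne0$ we have $\kappa_j=\dim\cH_j\cdot\kappa$ and
$\Psi_j=\dim\cH_j\cdot\Psi$. Here $\kappa$ is even, and $\kappa(|\xi|)$ is the Fourier
transform of the radial function $\bar h(Y)=\int_Zh_\varphi(\exp(Y)z)dz$ on $\nf_1$.

\begin{lem}\label{Psi}
We have $\kappa(0)=\hp(0)$ and $\Psi(w)=-\hp(0)\log w+U(\varphi)+o(1)$ as $w\to0$.
\end{lem}
\begin{proof}
In the coordinates $(e^u\sinh t,e^u\cosh t)$, the wave equation of (\ref{Q}) is the
Klein--Gordon equation of mass $w$. Its fundamental solution is $\frac12J_0(w\varrho)$,
where $\varrho$ is the proper time. For $u=u'=0$ we have $\varrho=2\sinh(t/2)$. Hence
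\[
\kappa(w)=-\int_0^\infty\hp\,'(t)J_0\bigl(2w\sinh(t/2)\bigr)dt .
\]
Let $\gamma_E$ be Euler's constant. Since
$\int_x^\infty J_0(y)dy/y=-\log(x/2)-\gamma_E+o(1)$, the constant term of $\Psi$ is
$-\gamma_E\hp(0)+\int_0^\infty\hp\,'(t)\log\sinh(t/2)\,dt$. Gauss' integral for
$\Gamma'/\Gamma$ gives
\[
\frac1{2\pi}\int_\R\varphi(r)\frac{\Gamma'}\Gamma(1+ir)\,dr
=-\gamma_E\hp(0)+\int_0^\infty\hp\,'(t)\log(1-e^{-t})\,dt .
\]
Now use $\log\sinh(t/2)=\log(1-e^{-t})+t/2-\log2$.
\end{proof}

The group $\bar\Gamma=\Gamma_\infty/\Gamma_Z$ acts properly and cocompactly on
$N/Z=\nf_1$ by Euclidean motions. Call $\gamma\in\Gamma_\infty$ \emph{regular} if it has
no fixed point in $\nf_1$. This means that $\gamma$ is neither $e$ nor singular. A
regular element fixes exactly one cusp. So the conjugates of regular elements contribute
$\int_{-\infty}^b\Theta(u)du$ to $I_b(\varphi)$, where
\[
\Theta(u)=\frac{e^{-2\rho u}}{[\Gamma_\infty:\Gamma_0]}\int_{\Gamma_0\bs N}
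\sum_{\gamma\ \mathrm{reg}}\tr\chi(\gamma)\,h_\varphi(a_{-u}n^{-1}\gamma na_u)\,dn .
\]
By triangularity, $\tr\chi$ agrees on $\Gamma_\infty$ with the character of the
representation $\eta_h(n_\gamma)\chi_0(\gamma)$ of $\bar\Gamma$. The measure on
$\bar\Gamma\bs\nf_1$ is normalized so that unfolding holds.

\begin{lem}\label{theta}
With $t=e^u$ we have
\[
\Theta(u)=t^{-p}\int_{\bar\Gamma\bs\nf_1}\ \sum_{\gamma\in\bar\Gamma\ \mathrm{reg}}
\tr\chi(\gamma)\,\bar h\bigl((\gamma x-x)/t\bigr)\,dx .
\]
\end{lem}
\begin{proof}
It suffices to show that $\Theta(u)$ does not change if $\gamma$ is replaced by
$\gamma z$, $z\in Z$, in the argument of $h_\varphi$. The formula then follows by
averaging over $z\in\Gamma_Z\bs Z$.

Let $\gamma$ be regular, $m=m_\gamma$, and
$N'=\{n\in N\colon n^{-1}\gamma n\in\gamma Z\}=\exp(\nf_1^m\oplus\nf_2)$, where the
superscript denotes fixed vectors. The map $c\colon N'\to Z$ given by
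$n^{-1}\gamma n=\gamma c(n)$ is a homomorphism. We claim that it is onto. After
conjugation by $N$ we may assume that $\gamma\in m\exp(Y)Z$ with $Y\in\nf_1^m$.
Regularity means $Y\ne0$. The image of $dc$ contains $(1-\Ad m^{-1})\nf_2$ and
$[Y,\nf_1^m]$. Averaging the relation $[Y,\nf_1]=\nf_2$ over the powers of $m$ gives
$[Y,\nf_1^m]=\nf_2^m$. This proves the claim.

The contribution of the $\Gamma_0$-conjugates of the coset $\gamma\Gamma_Z$ unfolds to an
integral over $\Gamma'\bs N$ with $\Gamma'\subset N'$. Integrate first over
$\Gamma'\bs N'$. Right translation by an element $n\in N'$ with $c(n)=z$ shows that the
inner integral does not depend on $z$.
\end{proof}

Let $k$ be even, entire and rapidly decreasing in horizontal strips, and let $f$ be the
radial function on $\nf_1$ with Fourier transform $k(|\xi|)$. Then $f$ decays faster than
any exponential. Convolution with $t^{-p}f(\cdot/t)$ multiplies $e^{i\psi}$ by
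$k(t(\psi\cdot\psi)^{1/2})$. Computing its trace on the flat orbifold, we get the Poisson
formula
\[
\sum_\mu k(t\mu^{1/2})=t^{-p}\int_{\bar\Gamma\bs\nf_1}\sum_{\gamma\in\bar\Gamma}
\tr\chi(\gamma)f\bigl((\gamma x-x)/t\bigr)\,dx .
\]
The elements with a fixed point form finitely many conjugacy classes. By scaling, a class
with an $l$-dimensional fixed set contributes a constant times $t^{-l}$. If $l=0$, this
constant is a fixed multiple of $k(0)$. Thus
\begin{equation}\label{poisson}
\sum_\mu k(t\mu^{1/2})=c_0k(0)+\sum_{l=1}^pc_l(k)t^{-l}+R_k(t).
\end{equation}
The contribution $R_k(t)$ of the regular elements is $O(t^\infty)$ as $t\to0$. By Lemma
\ref{theta}, $R_\kappa(e^u)=\Theta(u)$. The choice $k(w)=e^{-w^2}$ and the Mellin
transform show that $\zeta_\chi$ continues meromorphically, with
$\zeta_\chi(0)=c_0-k_\chi$. The finitely many $\mu$ with $\Re\mu\le0$ are treated
separately here.

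\begin{prop}\label{par}
For all $b\in\R$ we have
\[
\begin{split}
\int_{-\infty}^b&\Theta(u)\,du+\sum_{\mu\ne0}\Psi(e^b\mu^{1/2})-b\,k_\chi\hp(0)\\
&=\frac12\zeta'_\chi(0)\hp(0)+\zeta_\chi(0)U(\varphi)-c_0\hp(0)\,b
+\sum_{l=1}^p\frac{c_l(\kappa)}le^{-lb}.
\end{split}
\]
\end{prop}
\begin{proof}
By (\ref{poisson}) both sides have the same derivative with respect to $b$. So it
suffices to find the constant term of $\sum_{\mu\ne0}\Psi(t\mu^{1/2})$ as $t\to0$. Write
\[
\Psi(w)=\hp(0)\Psi_0(w)+\Psi_1(w),\qquad\Psi_0(w)=\int_w^\infty e^{-x^2}\frac{dx}x .
\]
Then $\Psi_1$ is even, entire and rapidly decreasing in strips. By (\ref{poisson}) it
contributes $\zeta_\chi(0)\Psi_1(0)$. We have $\Psi_0(w)=-\log w-\gamma_E/2+o(1)$, and by
the Mellin transform the constant term of $\sum_{\mu\ne0}\Psi_0(t\mu^{1/2})$ is
$\frac12\zeta'_\chi(0)-\frac12\gamma_E\zeta_\chi(0)$. Finally,
$\Psi_1(0)-\frac12\gamma_E\hp(0)=U(\varphi)$ by Lemma \ref{Psi}.
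\end{proof}

Insert Lemma \ref{dk} and Proposition \ref{par} into Theorem \ref{general}. It follows
that the limit (\ref{sing}) exists, and we obtain Theorem \ref{main}.

\noindent{\bf Remark.} Suppose that $\Gamma$ is torsion free and $\Gamma_\infty\subset N$
for each cusp. Then $c_0=0$, and the substitution $t=e^{-2u}|\log\gamma|$ gives
\begin{equation}\label{neat}
I_{\mathrm{sing}}(\varphi)=\sum_{\mathrm{cusps}}\frac{\vol(\Gamma_\infty\bs N)}2
\sum_{e\ne\gamma\in\Gamma_\infty\cap Z}\frac{\tr\chi(\gamma)}{|\log\gamma|^\rho}
\int_0^\infty h_\varphi(\exp tY)\,t^{\rho-1}dt,
\end{equation}
where $Y\in\nf_2$ is a unit vector. For a hyperbolic surface with one cusp of width one
and $\chi=1$, we have $\zeta_\chi(0)=-1$ and $\zeta'_\chi(0)=0$. Moreover, $m(0)$ exceeds
the multiplicity of $\lambda=0$ in the space of cusp forms by $(1+\phi(0))/4$. So Theorem
\ref{main} gives back Selberg's formula.\hfill$\square$

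\section{Convergence of the spectral side}\label{convsec}

In this section we prove Theorem \ref{conv}.

\begin{proof}[Proof of (i)]
The argument works for every $\tau$. The hypothesis means that $\beta=0$. Then $\omega$
in (\ref{form}) is bounded on $X$, and no $\mu_j$ is negative. Let $\lambda$ be an
eigenvalue with $|\Im\lambda^{1/2}|$ large. There is a recessive eigenfunction $F\ne0$
with $y=\sK v$. Since all $\Re s_\sigma$ are large, $F$ and $\nabla F$ are square
integrable on $X$. By (\ref{form}),
\[
\lambda\|F\|^2=\|\nabla F\|^2+O\bigl(\|\nabla F\|\|F\|+\|F\|^2\bigr).
\]
This bounds $|\Im\lambda^{1/2}|$. Absolute convergence now follows from Proposition
\ref{specside}, since $\varphi$ decreases rapidly in horizontal strips.
\end{proof}

For (ii) we use geodesics which wind many times around a cusp. Fedosova and Pohl
\cite{FP1} used them to show that the twisted Euler product of a Fuchsian group diverges
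for expanding monodromy.

\begin{lem}\label{growth}
If $\chi$ does not have non-expanding cusp monodromy, there is $c>0$ such that for
infinitely many $k$ there is a hyperbolic $\gamma_k\in\Gamma$ with
$l(\gamma_k)\le C\log k$ and $|\tr\chi(\gamma_k)|\ge e^{ck}$.
\end{lem}
\begin{proof}
In some cusp there is $\gamma\in\Gamma_\infty\cap N$ such that $\chi(\gamma)$ has an
eigenvalue $\alpha$ with $|\alpha|>1$. Let $\Pi$ be its spectral projection. The function
$\delta\mapsto\tr(\Pi\chi(\delta))$ is non-zero at $e$. It is not supported in
$\Gamma_\infty$, because its translates span a finite-dimensional space and
$\Gamma_\infty$ has infinite index. Choose $\delta\notin\Gamma_\infty$ where it is
non-zero and put $\gamma_k=\gamma^k\delta$. The rational function
$\sum_k\tr\chi(\gamma_k)z^{-k-1}$ has a pole at $\alpha$. So
$\limsup|\tr\chi(\gamma_k)|^{1/k}\ge|\alpha|$.

Since $\gamma\in N$, the displacement of a base point by $\gamma_k$ is $O(\log k)$. The
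element $\delta$ moves the fixed point of $\gamma$ in $\partial S$. Hence, for large $k$,
$\gamma_k$ maps a small closed ball around this point into its interior. So it is
hyperbolic.
\end{proof}

\begin{proof}[Proof of (ii)]
Write the eigenvalues as $\lambda=r^2$, and suppose that every test function is bounded on
the set of these $r$. By the uniform boundedness principle there are $C$ and $n$ with
$|\varphi(r)|\le C\|\hp\|_{C^n}$ whenever $\supp\hp\subset[-2,2]$. Let $g\ge0$ be smooth,
even, non-zero and supported in $1\le|t|\le2$. For $r=x+iy$ take
$\hp(t)=g(t)\cos(tx)$. Then
\[
\Re\varphi(r)=\int g(t)\cos^2(tx)\cosh(ty)\,dt\ge c\cosh y .
\]
It follows that
\begin{equation}\label{logstrip}
|\Im r|\le C\log(2+|r|).
\end{equation}

Choose a test function $\varphi_0$ such that $\hp_0\ge0$ is supported in $[-1,1]$,
$\hp_0(0)>0$, and $|\varphi_0(r)|\le Ce^{|\Im r|-|r|^{1/2}}$. Any such bump function of
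Gevrey order less than $2$ satisfies the last bound. For $t\ge0$ put
$\varphi(r)=2\cos(tr)\varphi_0(r)$, so that $T=t+1$. Apply (\ref{exact}) with
$b=10T+50$, together with Proposition \ref{par}. By (\ref{logstrip}) and the bound for the
counting function, the sum over the eigenvalues is $O(e^{Ct\log(2+t)})$. The principal
value grows polynomially in $t$. The function $h_\varphi$ is bounded uniformly in $t$, by
the spherical inversion formula. At height at most $b$, only $O(e^{Ct})$ elements of
$\Gamma$ have displacement at most $T$, and $|\tr\chi|\le\dim V$ on singular elements. So
the singular elements contribute $O(e^{Ct})$. The same bound holds for the $c_l(\kappa)$
and for the remaining non-hyperbolic terms. Hence
\[
\sum_{\{\gamma\}\ \mathrm{hyp}}\tr\chi(\gamma)\frac{l_0(\gamma)}{D(\gamma)}
\hp(l(\gamma))\le Ce^{Ct\log(2+t)} .
\]
All terms on the left are non-negative. The numbers $l_0(\gamma)$ are bounded below,
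because the finite subgroups of $\Gamma$ have bounded order and the lengths of closed
geodesics are bounded below. Also $D(\gamma)\le Ce^{\rho l(\gamma)}$. Taking
$t=l(\gamma_k)$ from Lemma \ref{growth}, we get $e^{ck}\le e^{C(\log k)^2}$ for infinitely
many $k$. This is a contradiction.
\end{proof}

\end{document}
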